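# Global regularity of large radial solutions to the three-dimensional Keller–Segel system with logarithmic sensitivity and signal consumption, and uniqueness of generalized solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the first part of this paper we study the system
$$u_t=\Delta u-\chi\nabla\cdot\Big(\frac uv\nabla v\Big),\qquad v_t=\Delta v-uv$$
in a three-dimensional ball. We prove that if $\chi\ge1000$, then radially symmetric initial data of any size give rise to global, bounded classical solutions. No dampening term is needed. Although the conserved mass is supercritical in this dimension, a family of nonlocal invariant regions yields a scale-invariant estimate, whose constant near the origin is independent of the data.

In the second part we show, in all dimensions and without symmetry, that generalized solutions of the three chemotaxis systems considered by Fuest (arXiv:2202.00317) agree with the classical solution for as long as the latter exists. In the setting of the first part, smooth data therefore admit exactly one generalized solution, and it is classical.

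**AMS Classification (2020):** 35B65 (primary); 35A02, 35B45, 35K55, 92C17 (secondary)

## 1 Introduction

### 1.1 Part I: Global classical solutions in three dimensions

We consider the problem
$$\begin{cases}u_t=\Delta u-\chi\nabla\cdot(\frac uv\nabla v)&\text{in }\Omega\times(0,\infty),\\ v_t=\Delta v-uv&\text{in }\Omega\times(0,\infty),\\ \partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega\times(0,\infty),\\ u(\cdot,0)=u_0,\ v(\cdot,0)=v_0&\text{in }\Omega,\end{cases}\tag{1.1}$$
which goes back to the model of Keller and Segel for travelling bands of bacteria [7]. Cells of density $u$ consume a nutrient $v$ and move up the gradient of its logarithm. Consumption thus drives $v$ towards the singularity of the sensitivity.

In three dimensions, global classical solutions are known for small data [15], and for small $\chi$ if a sufficiently strong quadratic dampening is added [9]. The other large-data results known to us use weaker notions of solution:

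- Winkler constructed generalized solutions in planar domains [17]. For $\chi=1$, he also obtained radial renormalized solutions in balls of any dimension, which are smooth away from the origin [18].
- E. and J. Lankeit found generalized solutions in all dimensions under quadratic dampening [10].
- Fuest [4] showed that any superlinear dampening suffices for generalized solvability.

Large-data regularity has recently been proved for consumption models whose sensitivity is regular at $v=0$ [1, 14]. These results do not cover (1.1).

It has thus remained unclear whether the generalized frameworks are needed because singularities really form. A basic obstacle is scaling. The equations are invariant under $(u,v)\mapsto(\lambda^2u,v)(\lambda x,\lambda^2t)$, so that in three dimensions the natural quantity to control is $r^{-1}\int_{B_r}u$. Conservation of mass only bounds it by a multiple of $r^{-1}$. Our main result closes this gap for radial solutions and strong taxis.

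**Theorem 1.1.** *Let $R>0$, $\Omega=B_R(0)\subset\mathbb R^3$ and $\chi\ge1000$. Let $u_0\in C^0(\overline\Omega)$ and $v_0\in W^{1,\infty}(\Omega)$ be radially symmetric with $u_0\ge0$ and $v_0>0$ in $\overline\Omega$. Then (1.1) has a global classical solution*
$$(u,v)\in\big(C^0(\overline\Omega\times[0,\infty))\cap C^{2,1}(\overline\Omega\times(0,\infty))\big)^2$$
*with $u\ge0$ and $v>0$, and*
$$\sup_{t>0}\Big(\|u(\cdot,t)\|_{L^\infty(\Omega)}+\Big\|\frac{\nabla v(\cdot,t)}{v(\cdot,t)}\Big\|_{L^\infty(\Omega)}\Big)<\infty.$$

**Remark 1.2.**

(i) To our knowledge, this is the first global regularity result for (1.1) in three dimensions which allows data of any size. The threshold for $\chi$ depends neither on $R$ nor on the data, and it is a lower bound, in contrast to the condition in [9].

(ii) The number $1000$ has not been optimized, but our proof does need $\chi$ to be large. We do not settle the case of smaller $\chi$, such as $\chi=1$, or that of nonradial data.

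The proof treats $p=\chi u$ and the inward velocity $q=-\chi v_r/v$ as solutions of a viscous system of conservation laws. Its wave curves are convex graphs. The invariant regions of Chueh, Conley and Smoller [2] therefore bound $p$ only from below, or equivalently $q$ in terms of $\sqrt p$. (Riemann invariants of a related inviscid system are used in [13].)

To obtain an upper bound we add two nonlocal variables: the mass in $B_r$, as in the work of Jäger and Luckhaus [6], and a weighted mean of $q$ over $B_r$. A large mass depletes the nutrient and thereby reduces the mean inflow. Section 3 turns this effect into a family of invariant regions of size $\rho\ge1$. In Section 4 we first place the solution in one of them for a large $\rho$. A rescaling argument then lowers $\rho$ to $1$ near the origin, which is small enough to exclude a singularity.

### 1.2 Part II: Uniqueness of generalized solutions

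The generalized solutions in [4], which follow an idea of Winkler [16], satisfy the first equation only in the form of two inequalities. We show that this suffices to single out the classical solution. Consider
$$u_t=\Delta u-\nabla\cdot(S(u,v)\nabla v)+g(u),\qquad v_t=\Delta v+h(u,v)\tag{1.2}$$
with the boundary and initial conditions of (1.1), in the three cases treated in [4]:

- (I) $S=u$ and $h=u-v$;
- (II) $S=\chi u/v$ and $h=u-v$;
- (III) $S=\chi u/v$ and $h=-uv$.

**Theorem 1.3.** *Let $\Omega\subset\mathbb R^n$, $n\in\mathbb N$, be a smooth, bounded domain, let $\chi,T>0$, and let $g\in C^1([0,\infty))$ satisfy $\sup_{s\ge0}\frac{g(s)}{1+s}<\infty$. In any of the cases (I)–(III), let $(\tilde u,\tilde v)\in C^{2,1}(\overline\Omega\times[0,T])^2$ be a nonnegative classical solution of (1.2), with $\tilde v>0$ in cases (II) and (III). Then every generalized solution in the sense of Definition 5.1 with the same initial data equals $(\tilde u,\tilde v)$ a.e. in $\Omega\times(0,T)$.*

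For radial data in $C^{2+\alpha}(\overline\Omega)$, $\alpha\in(0,1)$, which satisfy the boundary conditions, the solution in Theorem 1.1 is of class $C^{2,1}$ up to $t=0$. It is then the only generalized solution of (1.1), radial or not.

Theorem 1.3 is proved by a relative entropy argument. Fischer [3] used this method for renormalized solutions of reaction–diffusion systems. Logarithmic inequalities have been used for weak–strong uniqueness in other taxis models by Hömberg, Lasarzik and Plato [5] and by Lasarzik, Rocca and Schimperna [11], and we adopt that idea. The gradient convergence theorem of [4] justifies the necessary testing of the second equation.

## 2 Scale-invariant variables and a first a priori estimate

Throughout Sections 2–4 we assume the hypotheses of Theorem 1.1.

There are $T_{\max}\in(0,\infty]$ and a unique classical solution on $[0,T_{\max})$ with $u\ge0$, $v>0$ and $v\in L^\infty_{\rm loc}([0,T_{\max});W^{1,4}(\Omega))$. Moreover,
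$$T_{\max}<\infty\quad\text{implies}\quad\limsup_{t\nearrow T_{\max}}\big(\|u(\cdot,t)\|_{L^\infty(\Omega)}+\|v(\cdot,t)\|_{W^{1,4}(\Omega)}\big)=\infty.\tag{2.1}$$
This follows from [9, Theorem 2.2], applied with the source term $-(u-L)_+^2$ for arbitrarily large $L$. The solution is radial by uniqueness and smooth for $t>0$. After a shift in time we may assume that it is smooth in $\overline\Omega\times[0,T_{\max})$.

We write $r=|x|$ and $\Delta=\partial_r^2+\frac2r\partial_r$, and set
$$\varepsilon:=\frac1\chi\le10^{-3},\qquad p:=\chi u,\qquad w:=-\chi\ln v,\qquad q:=w_r.$$
Then $w_t=\Delta w+p-\varepsilon q^2$, the function $q$ vanishes at $r=0$ and $r=R$, and
$$p_t-\Delta p=(pq)_r+\frac{2pq}r,\qquad q_t-\Delta q=(p-\varepsilon q^2)_r-\frac{2q}{r^2}.\tag{2.2}$$
The scaling $(p,q)\mapsto(\lambda^2p,\lambda q)(\lambda r,\lambda^2t)$ preserves (2.2) as well as the values of
$$U:=r^2p,\quad V:=rq,\quad A:=\frac1r\int_0^rU\,d\sigma,\quad B:=\frac1{r^3}\int_0^r\sigma^2V\,d\sigma,\quad P:=\frac1r\int_0^rV^2\,d\sigma.\tag{2.3}$$
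We also write $M:=rA$ and $Z:=(U,V,A,B)$.

**Lemma 2.1.** *In $(0,R)\times(0,T_{\max})$ we have*
$$rA_r=U-A,\qquad rB_r=V-3B,\tag{2.4}$$
$$r^2(A_t-\Delta A)=U(V-2),\qquad r^2(B_t-\Delta B)=U-\varepsilon V^2-3A-6B+3\varepsilon P,\tag{2.5}$$
*and*
$$M_r=U,\qquad M_t=M_{rr}+\frac{U(V-2)}r.\tag{2.6}$$

*Proof.* The identities (2.4) follow from (2.3). Integrating the equation for $p$ gives $M_t=r^2(p_r+pq)$, which is (2.6). Since $M_{rr}=r\Delta A$, this also gives the first identity in (2.5).

Next, $r^3B=r^3w-3\int_0^r\sigma^2w\,d\sigma$, so that
$$r^2B_t=r^2w_t-3V-3A+3\varepsilon P=rV_r-2V+U-\varepsilon V^2-3A+3\varepsilon P.$$
By (2.4), $r^2\Delta B=rV_r-2V+6B$. Subtraction completes the proof. ∎

The wave curves of (2.2) are conveniently described as envelopes of straight lines. Put
$$\kappa:=\frac1{2+2\varepsilon},\qquad\gamma:=1-\kappa,\qquad d:=3+4\varepsilon=\frac2\kappa-1,$$
so that $\kappa<\frac12<\gamma$, and let
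$$b_c(s):=\frac{s^2}d+cs^\kappa\qquad\text{for }s,c>0.$$
Since $(2+2\varepsilon)sb_c'(s)-b_c(s)=s^2$, any two numbers $X,Y$ with $Y=b_c'(s)$ and $X=sY-b_c(s)$ satisfy
$$X+(1+2\varepsilon)sY=s^2\qquad\text{and}\qquad X=\frac{s^2}d-\gamma cs^\kappa.\tag{2.7}$$

This leads to a bound for the inward velocity which resembles the gradient estimate of Li and Yau [12].

**Lemma 2.2.** *There is $C_1>0$ such that*
$$V\le\sqrt{4U/3}+C_1r\qquad\text{in }[0,R]\times[0,T_{\max}).\tag{2.8}$$

*Proof.* Choose $c$ so large that $b_c(s)>s\|q(\cdot,0)\|_{L^\infty}$ for all $s>0$. We claim that $\Psi:=p-sq+b_c(s)$ is positive for all $r$, $t$ and $s>0$. This holds at $t=0$ and at $r\in\{0,R\}$. On compact time intervals it also holds for all sufficiently small and all sufficiently large $s$.

If the claim fails, there is therefore a first zero $(r,t,s)$ of $\Psi$, with $t>0$ and $0<r<R$. At this point $q=b_c'(s)>0$, $p_r=sq_r$ and $\Psi_t-\Delta\Psi\le0$. But (2.2) and (2.7) give
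$$\Psi_t-\Delta\Psi=\big(p+(1+2\varepsilon)sq-s^2\big)q_r+\frac{2pq}r+\frac{2sq}{r^2}=\frac{2pq}r+\frac{2sq}{r^2}>0.$$
This proves the claim. Taking $s=1+\sqrt{3p}$, we obtain $q\le\sqrt{4p/3}+c+1$. ∎

## 3 A family of invariant regions

For $\rho\ge1$, $U,A\ge0$ and $V,B\in\mathbb R$, we set
$$C(A):=\tfrac56\rho^{-\kappa}\big(6\rho^2-\min\{A,3\rho^2\}\big)$$
and
$$\Phi_1:=-V-\min_{s>0}\frac{U+b_{C(A)}(s)}s,\qquad\Phi_2:=B-0.44\sqrt A-0.03\rho,\qquad\Phi_3:=B+\frac{A^3}{3\rho^5}-0.8\rho.$$
The function $\Phi(Z;\rho):=\max\{\Phi_1,\Phi_2,\Phi_3\}$ is continuous in $(Z,\rho)$. Substituting $s=\rho x$, we find $c_0>0$ with
$$\Phi_1\le-V-c_0\rho.\tag{3.1}$$

The condition $\Phi_1\le0$ limits the outward velocity. The condition $\Phi_2\le0$ limits the mean inflow $B$ by the mass $A$, with a better leading constant than (2.8) provides. The condition $\Phi_3\le0$ prevents mass and inflow from being large together.

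We will apply the results of this section both to our solution and to limits of its rescalings. Let $Q=(0,r_1)\times(t_1,t_2]$. We call $(p,q)\in C^{2,1}(Q)^2$ **$\rho$-admissible** if the following hold:

- $p\ge0$, and $(p,q)$ solves (2.2);
- $U$ and $V$ are bounded, and $A,B\in C^{2,1}(Q)$ satisfy (2.4) and (2.5);
- throughout $Q$,
$$V\le\sqrt{4U/3}+\frac\rho{1000}\qquad\text{and}\qquad\Phi(Z;\rho)\le0.\tag{3.2}$$

For the rest of this section, we fix $\rho\ge1$ and a $\rho$-admissible pair, and we write $a:=A/\rho^2$. Our aim is to show that $\Phi(Z;\rho)<0$ in $Q$. We begin with consequences of (3.2).

**Lemma 3.1.** *In $Q$ we have*
$$V^2\le2U+15\rho^2,\qquad a<2,\qquad B\le\sqrt{\frac{4A}{15}}+\frac\rho{3000},\tag{3.3}$$
*and*
$$A-\varepsilon P\ge\rho^2(0.998a-0.015).\tag{3.4}$$

*Proof.* Let $x:=(2U/\rho^2+15)^{1/2}$ and take $s=\rho x$ in $\Phi_1\le0$. Since $C(A)\le5\rho^{2-\kappa}$ and $x^{\kappa-1}\le x^{-1/2}$,
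$$-\frac V\rho\le\frac{x^2-15}{2x}+\frac x3+\frac5{\sqrt x}\le x.$$
The last step is equivalent to $30\sqrt x\le x^2+15+15+15$, which follows from the inequality of arithmetic and geometric means. Together with the upper bound in (3.2), this proves the first estimate in (3.3). Integrating it gives $P\le2A+15\rho^2$, and hence (3.4).

The Cauchy–Schwarz inequality now yields
$$B^2\le\frac1{3r^3}\int_0^r\sigma^2V^2\,d\sigma\le\frac{2A+5\rho^2}3.$$
Thus $\Phi_3\le0$ implies $\frac{a^3}3\le0.8+\sqrt{(2a+5)/3}$. If $a\ge2$, the right-hand side is at most $(0.8+\sqrt3)\frac a2<\frac43a\le\frac{a^3}3$, a contradiction.

The bound for $B$ follows from (3.2) and $r^{-3}\int_0^r\sigma^2\sqrt U\,d\sigma\le\sqrt{A/5}$. ∎

In each of the next three proofs we suppose that the function in question vanishes at a point of $Q$. By scaling, we may assume that $r=1$ at this point.

In outward flow, the term $2pq/r$ in (2.2) has an unfavorable sign. The dependence of $C$ on $A$ compensates for it.

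**Lemma 3.2.** *We have $\Phi_1<0$ in $Q$.*

*Proof.* Suppose that $\Phi_1=0$ at $(1,t_0)$, and let $s$ attain the minimum in the definition of $\Phi_1$ there. Put $m:=2-\kappa=1+\gamma$ and
$$c(r,t):=r^{-m}C(A(r,t)),\qquad\Psi(r,t):=p+sq+\frac{s^2}d+s^\kappa c.$$
Then $r^2\Psi=U+rsV+b_{C(A)}(rs)\ge0$ in $Q$, with equality at $(1,t_0)$. All further computations refer to this point, where $\Psi_r=0$ and $\Psi_t-\Delta\Psi\le0$.

Write $W:=-V$, $C:=C(A)$ and $k:=\frac56\rho^{-\kappa}$. Since $a<2$, we have $C'(A)=-k$ and $C\ge4k\rho^2\ge2kA$. The minimality of $s$ and (2.7) give
$$W=\frac{2s}d+\kappa Cs^{\kappa-1},\qquad U+(1+2\varepsilon)sW=s^2,\qquad U=\frac{s^2}d-\gamma Cs^\kappa.\tag{3.5}$$
As $U\ge0$, it follows that $s^m\ge d\gamma C\ge5\rho^m$. Because $\kappa/m=1/d$ and $(8/5)^d<5$, we obtain
$$s>2\qquad\text{and}\qquad ks^\kappa\ge\tfrac56\cdot5^{1/d}\ge\tfrac43.\tag{3.6}$$

The condition $\Psi_r=0$ reads $p_r=-sq_r-s^\kappa c_r$. When it is inserted into (2.2), the terms containing $q_r$ cancel by (3.5), and
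$$\Psi_t-\Delta\Psi=s^\kappa\big[c_t-\Delta c-(s-W)c_r\big]-2UW+2sW.$$
By (2.4) and (2.5),
$$c_r=-mC-k(U-A),\qquad c_t-\Delta c=-m\gamma C+kU(W+2)-2mk(U-A).$$
Therefore
$$c_t-\Delta c-(s-W)c_r=kU(s-2\gamma)+(s-W)(mC-kA)-m\gamma C+2mkA.$$
Here $s-W\ge U/s$ by (3.5), and $mC-kA\ge C\ge2\kappa C$. Moreover,
$$2UW=U\Big(\frac{4s}d+2\kappa Cs^{\kappa-1}\Big),\qquad2sW=2U+2b_C(s)\ge4U+2Cs^\kappa.$$
Combining these relations, we arrive at
$$\Psi_t-\Delta\Psi\ge U\Big(ks^\kappa(s-2\gamma)-\frac{4s}d+4\Big)+(2-m\gamma)Cs^\kappa.$$
By (3.6), the factor multiplying $U$ is at least $4-\frac83\gamma>0$. Since $m\gamma<2$, the right-hand side is positive, a contradiction. ∎

At a zero of $\Phi_2$ or $\Phi_3$, the vanishing of the radial derivative makes $V$ an affine function of $U$. The nonlinear term in (2.5) then becomes a concave quadratic in $U$. This is why no pointwise bound for the density is needed.

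**Lemma 3.3.** *We have $\Phi_2<0$ in $Q$.*

*Proof.* Suppose that $\Phi_2=0$ at $(1,t_0)$, and let $x:=\sqrt a$ at this point. By (3.3),
$$0.44x+0.03\le0.5164x+0.00034,$$
so that $x\ge0.38$. In particular, $\Phi_2$ is of class $C^{2,1}$ near the point.

Put $s:=2\sqrt A/0.44$. By (2.4), the condition $\partial_r\Phi_2=0$ becomes
$$V=3B+\frac{U-A}s.$$
Using (2.5) and dropping the term $-\varepsilon sV^2$, we obtain
$$\begin{aligned}0\le s(\partial_t-\Delta)\Phi_2&=s(B_t-\Delta B)-(A_t-\Delta A)-\frac{A_r^2}{2A}\\&\le U(s-V)-3s(A-\varepsilon P)+\Big[2U-\frac{(U-A)^2}{2A}-6sB\Big].\end{aligned}$$
The bracket is negative, because $6sB\ge12A$ and
$$2U-\frac{(U-A)^2}{2A}=4A-\frac{(U-3A)^2}{2A}.$$
Furthermore,
$$U(s-V)=U\Big(s-3B+\frac As-\frac Us\Big)\le\frac s4\Big(s-3B+\frac As\Big)^2,$$
where $0<s-3B+\frac As\le\rho(3.446x-0.09)$. With (3.4), it follows that
$$12(0.998x^2-0.015)\le(3.446x-0.09)^2.$$
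This implies $0.1x^2+0.62x\le0.1881$, which is false for $x\ge0.38$. ∎

**Lemma 3.4.** *We have $\Phi_3<0$ in $Q$.*

*Proof.* Suppose that $\Phi_3=0$ at $(1,t_0)$. Then $a>0.995$ there, for otherwise
$$\frac B\rho=0.8-\frac{a^3}3>0.47\ge0.03+0.44\sqrt a,$$
contrary to $\Phi_2\le0$.

Put $s:=\rho^5/A^2=\rho/a^2$, so that $3sB=2.4s\rho-A$. The condition $\partial_r\Phi_3=0$ becomes
$$V=3B+\frac{A-U}s=2.4\rho-\frac Us.$$
By (2.5),
$$\begin{aligned}0\le s(\partial_t-\Delta)\Phi_3&=s(B_t-\Delta B)+(A_t-\Delta A)-\frac{2A_r^2}A\\&\le U(V+s)-3s(A-\varepsilon P)+\Big[-2U-\frac{2(U-A)^2}A-6sB\Big].\end{aligned}$$
The bracket equals
$$s\rho\Big(\frac{a^3}2-4.8\Big)-\frac{2(U-A/2)^2}A,$$
which is negative since $a<2$. Also $U(V+s)\le\frac s4(2.4\rho+s)^2$. With (3.4), it follows that
$$12(0.998a-0.015)\le(2.4+a^{-2})^2.$$
For $a>0.995$, the left-hand side exceeds $11.73$ and the right-hand side is less than $11.63$. This is a contradiction. ∎

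Lemmas 3.2–3.4 together show that
$$\Phi(Z;\rho)<0\ \text{ in }Q\qquad\text{for every }\rho\ge1\text{ and every }\rho\text{-admissible pair}.\tag{3.7}$$

## 4 Boundedness: proof of Theorem 1.1

We return to the solution fixed in Section 2. Constants denoted by $c$ may depend on this solution and change from line to line. They never depend on $r$, $t$ or the auxiliary time $T<T_{\max}$.

### 4.1 Scale-invariant bounds

**Lemma 4.1.** *There is $\rho_1\ge1$ such that $\Phi(Z;\rho_1)<0$ in $[0,R]\times[0,T_{\max})$. In particular, $A\le2\rho_1^2$ and $V^2\le2U+15\rho_1^2$ there.*

*Proof.* The function $Z$ extends continuously by $0$ to $r=0$, and it is bounded at $t=0$. At $r=R$ we have $V=0$, while $A$ is constant by conservation of mass and $B$ is bounded from above by (2.8). In view of (3.1), we can therefore choose $\rho_1\ge\max\{1,1000C_1R\}$ such that $\Phi(Z;\rho_1)<0$ whenever $t=0$ or $r\in\{0,R\}$.

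If $\Phi(Z;\rho_1)$ had a first zero at a time $t_0$, then by (2.8) the solution would be $\rho_1$-admissible in $(0,R)\times(0,t_0]$. This contradicts (3.7). The remaining statements follow from (3.3). ∎

To pass to pointwise bounds, we apply the interior gradient estimate for the one-dimensional heat equation to (2.6). It gives
$$U(r,t)\le c\Big(\frac1h\sup_DM+\frac hr\sup_DU|V-2|\Big)\qquad\text{for }0<h\le\min\Big\{\frac r2,\sqrt t\Big\},\tag{4.1}$$
where $D:=\big((r-h,r+h)\cap(0,R]\big)\times(t-h^2,t]$. If $r+h>R$, we first extend $M-M(R,\cdot)$ by odd reflection, using that $M(R,\cdot)$ is constant.

We fix $t_*\in(0,T_{\max})$ and put $\theta_0:=\min\{\frac12,\sqrt{t_*}/R\}$.

**Lemma 4.2.** *The function $Z$ is bounded in $[0,R]\times[0,T_{\max})$.*

*Proof.* For $T\in(t_*,T_{\max})$, let $N:=1+\max_{[0,R]\times[0,T]}U$. By Lemma 4.1, $M\le cr$ and $|V|\le c\sqrt N$ up to time $T$. For $t\in[t_*,T]$, estimate (4.1) with $h=\theta_0rN^{-3/4}$ gives $U(r,t)\le cN^{3/4}$.

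Since $U$ is bounded for $t\le t_*$, we conclude that $N\le cN^{3/4}$. Thus $U$ is bounded, and so are $V$, $A$ and $B$. ∎

### 4.2 A universal bound near the origin

The number $\rho_1$ depends on the data. Since (3.7) is a strict inequality for every $\rho\ge1$, it can be replaced by $1$ at small scales.

**Lemma 4.3.** *There is $r_0\in(0,R)$ such that $A\le2$ in $(0,r_0]\times[0,T_{\max})$.*

*Proof.* Let $\mathcal Z$ be the set of all limits of sequences $Z(r_j,t_j)$ with $r_j\searrow0$ and $t_j\in[0,T_{\max})$. It is nonempty and compact by Lemma 4.2. Hence
$$\mu(\rho):=\max_{z\in\mathcal Z}\Phi(z;\rho)$$
is continuous on $[1,\infty)$, and $\mu(\rho_1)\le0$ by Lemma 4.1. We show that $\mu$ has no zero.

Suppose that $\mu(\rho)=0$, and choose $(r_j,t_j)$ as above with $Z(r_j,t_j)\to z$ and $\Phi(z;\rho)=0$. Since $\Phi(0;\rho)<0$, we have $z\ne0$, and therefore $\liminf_{j}t_j>0$. The functions
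$$p_j(r,t):=r_j^2\,p(r_jr,t_j+r_j^2t),\qquad q_j(r,t):=r_j\,q(r_jr,t_j+r_j^2t)$$
are thus defined on domains which exhaust $(0,\infty)\times(-\infty,0]$. The associated $U_j$ and $V_j$ are uniformly bounded, and
$$(\partial_t-\partial_r^2)U_j=\partial_r\frac{U_j(V_j-2)}r,\qquad(\partial_t-\partial_r^2)q_j=\partial_r\Big(\frac{2q_j}r+p_j-\varepsilon q_j^2\Big).$$
The right-hand sides are derivatives of locally uniformly bounded functions. Interior Hölder estimates, followed by Schauder estimates [8], therefore yield a subsequence along which $(p_j,q_j)$ converges in $C^{2,1}_{\rm loc}((0,\infty)\times(-\infty,0])$.

As $U_j$ and $V_j$ are uniformly bounded, the integrals $A_j$, $B_j$ and $P_j$ converge locally uniformly to those of the limit. By (2.4) and (2.5), $A_j$ and $B_j$ even converge in $C^{2,1}_{\rm loc}$, so these identities hold for the limit.

Let $Z_\infty=(U_\infty,V_\infty,A_\infty,B_\infty)$ be associated with the limit. Estimate (2.8) gives $V_\infty\le\sqrt{4U_\infty/3}$. All values of $Z_\infty$ lie in $\mathcal Z$, so that $\Phi(Z_\infty;\rho)\le\mu(\rho)=0$. The limit is thus $\rho$-admissible in $(0,2)\times(-1,0]$. But $Z_\infty(1,0)=z$, which contradicts (3.7).

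It follows that $\mu(1)<0$. Hence $\Phi(Z;1)<0$ in $(0,2r_0)\times[0,T_{\max})$ for some $r_0\in(0,\frac R2)$, and we may assume $2C_1r_0\le10^{-3}$. Lemma 3.1 with $\rho=1$ gives the claim. ∎

### 4.3 Proof of Theorem 1.1

The constant in Lemma 4.3 is small enough for diffusion to overcome the largest drift allowed by (2.8).

**Lemma 4.4.** *We have $M\le cr^3$ in $[0,R]\times[0,T_{\max})$.*

*Proof.* We decrease $r_0$ so that $2C_1r_0\le\frac16$ and $p(\cdot,0)\le\frac5{8r_0^2}$. For $\ell\in(0,r_0)$, let
$$\overline U(r):=\frac52\Big(\frac r{r+\ell}\Big)^2,\qquad\overline M(r):=\int_0^r\overline U\,d\sigma.$$
We fix $\ell$ so small that $\overline M(r_0)\ge2r_0$. By Lemma 4.3, $M\le\overline M$ on the parabolic boundary of $(0,r_0)\times(0,T_{\max})$.

Suppose that $M-\overline M$ reaches some value $\delta>0$ in this set. At a point where this first happens, $U=\overline U$, $M_{rr}\le\overline U'$ and $M_t\ge0$. Then (2.6) and (2.8) give
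$$0\le rM_t\le r\overline U'+\overline U\Big(\sqrt{4\overline U/3}+C_1r-2\Big)=\frac{r\overline U}{r+\ell}\Big(\sqrt{10/3}-2+C_1(r+\ell)\Big)<0.$$
Hence $M\le\overline M\le cr^3$ for $r\le r_0$. For $r\ge r_0$, the claim follows from conservation of mass. ∎

*Proof of Theorem 1.1.* For $T\in(t_*,T_{\max})$, let $N:=\max_{[0,R]\times[0,T]}p$. We apply (4.1) with $h=\theta r$, where $\theta\in(0,\theta_0]$. By Lemmas 4.2 and 4.4,
$$p(r,t)\le\frac c\theta+c\theta N\qquad\text{for }r\in(0,R]\text{ and }t\in[t_*,T],$$
with $c$ independent of $\theta$. Choosing $\theta$ small shows that $N$ is bounded independently of $T$. Thus $u\le L$ in $\Omega\times(0,T_{\max})$ for some $L>0$.

Since also $v\le\|v_0\|_{L^\infty(\Omega)}$, the smoothing estimates for the Neumann heat semigroup bound $\nabla v$. By (2.1), $T_{\max}=\infty$.

It remains to bound $\nabla v/v$. On bounded time intervals this follows from $v\ge e^{-Lt}\min v_0$. For $t\ge1$ and $\tau\in[\frac12,1]$, the comparison principle gives
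$$e^{-L}e^{\tau\Delta}v(\cdot,t-1)\le v(\cdot,t-1+\tau)\le e^{\tau\Delta}v(\cdot,t-1).$$
For such $\tau$, the Neumann heat kernel is bounded from above and below by positive constants. Using the smoothing estimates once more, we conclude that
$$\|\nabla v(\cdot,t)\|_{L^\infty(\Omega)}\le c\sup_{\Omega\times[t-\frac12,t]}v\le c\inf_\Omega v(\cdot,t).\qquad∎$$

## 5 Application: uniqueness of generalized solutions

In this section we assume the hypotheses of Theorem 1.3. The notation of Sections 2–4 is no longer in use.

### 5.1 Solution concept

For smooth functions $\phi=\phi(u,v)$ and $\zeta=\zeta(x,t)$, let
$$I_\phi[\zeta]:=-(\nabla u-S(u,v)\nabla v)\cdot\nabla(\phi_u\zeta)-\nabla v\cdot\nabla(\phi_v\zeta)+\big(g(u)\phi_u+h(u,v)\phi_v\big)\zeta.$$
Gradients of functions of $(u,v)$ are understood to be given by the chain rule.

The next definition combines Definitions 5.2, 6.2 and 7.2 of [4]. Some terms containing $g$ are printed there with the opposite sign. We use the signs obtained by testing the equation.

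**Definition 5.1.** Let $u,v\ge0$ be such that $u$, $v$, $\nabla v$, $g(u)$ and $h(u,v)$ belong to $L^1_{\rm loc}(\overline\Omega\times[0,\infty))$. We call $(u,v)$ a *generalized solution* of (1.2) if $v$ is a weak solution of the second subproblem, if
$$\int_\Omega u(\cdot,t)\le\int_\Omega u_0+\int_0^t\!\!\int_\Omega g(u)\qquad\text{for a.e. }t>0,\tag{5.1}$$
and if
$$-\int_0^\infty\!\!\int_\Omega\phi(u,v)\zeta_t-\int_\Omega\phi(u_0,v_0)\zeta(\cdot,0)\ge\int_0^\infty\!\!\int_\Omega I_\phi[\zeta]\tag{5.2}$$
for all $0\le\zeta\in C_c^\infty(\overline\Omega\times[0,\infty))$, in the following sense.

- In case (I), $\mathbf 1_{\{u,v\le K\}}\nabla u$ and $\mathbf 1_{\{u,v\le K\}}\nabla v$ belong to $L^2_{\rm loc}(\overline\Omega\times[0,\infty))$ for all $K>0$. Inequality (5.2) holds for all $\phi\in C^\infty([0,\infty)^2)$ such that $D\phi$ has compact support and $\phi_{uu}\le0$.
- In cases (II) and (III), $v>0$ a.e., and $\nabla\ln(u+1)$ and $\nabla v/v$ belong to $L^2_{\rm loc}(\overline\Omega\times[0,\infty))$. Inequality (5.2) holds for $\phi=\ln(u+1)$. In case (III), $v$ is also bounded.

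### 5.2 Relative entropy estimates: proof of Theorem 1.3

Let $(u,v)$ be a generalized solution with the same data as $(\tilde u,\tilde v)$. Positive constants $c$ and $C$ may depend on both solutions and on $T$. We set
$$e(s):=\min\{|s|,s^2\},\qquad\mathcal E:=e(u-\tilde u)+e(v-\tilde v),\qquad E(a|b):=a-b-b\ln\frac ab.$$
For $s,s'\in\mathbb R$, $a>0$ and $b$ in a compact subset of $(0,\infty)$, we have the elementary inequalities
$$|s|\min\{|s'|,1\}\le e(s)+e(s'),\qquad E(a|b)\ge c\,e(a-b).\tag{5.3}$$
If $a$ is also bounded away from $0$, then
$$\Big|1-\frac ba\Big|\le C\min\{|a-b|,1\},\qquad0\le\ln\frac ab-1+\frac ba\le Ce(a-b).\tag{5.4}$$

We first estimate the second component. Let $y:=\frac{v+1}{\tilde v+1}$ in case (I), and $y:=\frac v{\tilde v}$ in cases (II) and (III).

**Lemma 5.2.** *For a.e. $t\in(0,T)$,*
$$\int_\Omega e(v-\tilde v)(\cdot,t)+\int_0^t\!\!\int_\Omega|\nabla\ln y|^2\le C\int_0^t\!\!\int_\Omega\mathcal E.$$

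*Proof.* Let $f:=h(u,v)$ and $\tilde f:=h(\tilde u,\tilde v)$. Choose $f_j\in C_c^\infty(\Omega\times(0,\infty))$ with $f_j\to f$ in $L^1_{\rm loc}(\overline\Omega\times[0,\infty))$. Let $v_j$ solve the Neumann heat equation with source $f_j$ and initial value $v_0$.

By [4, Theorem 1.1 and Lemma 3.1], a subsequence converges to the unique weak solution $v$, both a.e. and in $C^0([0,T];L^1(\Omega))$. The same results give
$$\frac{\nabla v_j}{1+|v_j|}\to\frac{\nabla v}{1+v}\quad\text{in }L^2(\Omega\times(0,T)),\qquad\nabla v_j\to\nabla v\quad\text{in }L^1(\Omega\times(0,T)).$$

For $\alpha\in(0,1]$, extend $\ln(\cdot+\alpha)$ from $[0,\infty)$ to a function $\beta\in C^2(\mathbb R)$ which is affine on $(-\infty,-1]$. Testing with $\beta'(v_j)\zeta$, where $\zeta:=\tilde v+\alpha$, and passing to the limit gives
$$\Big[\int_\Omega\zeta\ln(v+\alpha)\Big]_0^t=\int_0^t\!\!\int_\Omega\Big(\tilde v_t\ln(v+\alpha)+\zeta\nabla\ln(v+\alpha)\cdot\nabla\ln y_\alpha+\frac f{y_\alpha}\Big),$$
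where $y_\alpha:=\frac{v+\alpha}{\tilde v+\alpha}$. We combine this with the identities
$$\Big[\int_\Omega\zeta\ln\zeta\Big]_0^t=\int_0^t\!\!\int_\Omega(\tilde v_t\ln\zeta+\tilde f),\qquad\Big[\int_\Omega(v-\tilde v)\Big]_0^t=\int_0^t\!\!\int_\Omega(f-\tilde f)$$
and $\int_\Omega\tilde v_t\ln y_\alpha=\int_\Omega(\tilde f\ln y_\alpha-\nabla\tilde v\cdot\nabla\ln y_\alpha)$. The result is
$$\int_\Omega E(v+\alpha|\tilde v+\alpha)(\cdot,t)+\int_0^t\!\!\int_\Omega\zeta|\nabla\ln y_\alpha|^2=\int_0^t\!\!\int_\Omega F_\alpha,\tag{5.5}$$
where
$$F_\alpha:=f\Big(1-\frac1{y_\alpha}\Big)-\tilde f\ln y_\alpha=(f-\tilde f)\Big(1-\frac1{y_\alpha}\Big)-\tilde f\Big(\ln y_\alpha-1+\frac1{y_\alpha}\Big).$$

In case (I), we take $\alpha=1$. As $|f-\tilde f|\le|u-\tilde u|+|v-\tilde v|$, (5.3) and (5.4) give $F_1\le C\mathcal E$.

In case (II), approximating $u$ by nonnegative sources in the same way shows that $v\ge e^{-T}\min v_0>0$. Hence $F_\alpha\le C\mathcal E$ uniformly in $\alpha$.

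In case (III), the inequality $\ln y_\alpha\le y_\alpha-1$ yields
$$F_\alpha\le\Big(\frac{\tilde u\tilde v}{\tilde v+\alpha}-\frac{uv}{v+\alpha}\Big)(v-\tilde v).$$
Since $v$ is bounded, the right-hand side converges in $L^1$ as $\alpha\searrow0$, with limit $-(u-\tilde u)(v-\tilde v)\le C\mathcal E$.

In the last two cases we let $\alpha\searrow0$ in (5.5) and use Fatou's lemma. The claim then follows from (5.3) in all three cases. ∎

For the first component, the two inequalities (5.1) and (5.2) have exactly the directions needed to bound a relative entropy from above.

**Lemma 5.3.** *For a.e. $t\in(0,T)$,*
$$\int_\Omega e(u-\tilde u)(\cdot,t)\le C\int_\Omega e(v-\tilde v)(\cdot,t)+C\int_0^t\!\!\int_\Omega\big(|\nabla\ln y|^2+\mathcal E\big).$$

*Proof.* In cases (II) and (III), let $\phi:=\ln(u+1)$ and $G:=\Omega\times(0,T)$.

In case (I), let $L:=1+\max\tilde u+\max\tilde v$ and $G:=\{u\le L,\ v\le L\}$. Choose a smooth nonincreasing function $\xi$ with $\xi=1$ on $[0,L]$ and $\xi=0$ on $[L+1,\infty)$, and put
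$$\psi(s):=\int_s^\infty\frac{\xi(\sigma)}{1+\sigma}\,d\sigma,\qquad\phi(u,v):=\psi(0)-\psi(u)\xi^2(v).$$
This $\phi$ is bounded, is admissible in (5.2), and equals $\ln(u+1)$ on $[0,L]^2$. Since $(\psi')^2\le\psi''$, it satisfies
$$\phi_u^2+\phi_{uv}^2+\phi_{uu}^2\le-C\phi_{uu}.\tag{5.6}$$

In all cases we now set
$$\zeta:=\tilde u+1,\qquad\ell:=\phi(u,v)-\ln\zeta,\qquad H:=u-\tilde u-\zeta\ell.$$
We have $H\ge E(u+1|\zeta)$, except possibly on $\{v>L\}$ in case (I). On that set, $H\ge u-C$ and $e(v-\tilde v)\ge1$. Therefore
$$H\ge c\,e(u-\tilde u)-Ce(v-\tilde v).\tag{5.7}$$

By approximation, we may use $\zeta$ times a cutoff function in time as a test function in (5.2). For a.e. $t$, this gives
$$\int_\Omega(\zeta\ell)(\cdot,t)\ge\int_0^t\!\!\int_\Omega\big(\tilde u_t\ell-g(\tilde u)+I_\phi[\zeta]\big).$$
Write $S(u,v)\nabla v=ub$ with $b=\nabla v$ or $b=\chi\nabla v/v$, and define $\tilde b$ correspondingly. Testing the equation for $\tilde u$ with $\ell$ and using (5.1), we obtain
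$$\int_\Omega H(\cdot,t)\le\int_0^t\!\!\int_\Omega J,\qquad J:=g(u)-g(\tilde u)\ell+(\nabla\tilde u-\tilde u\tilde b)\cdot\nabla\ell-I_\phi[\zeta].$$
In view of (5.7), it suffices to show that $J\le C(|\nabla\ln y|^2+\mathcal E)$.

On $G$ we have $\ell=\ln z$, where $z:=\frac{u+1}{\tilde u+1}$, and
$$\begin{aligned}J={}&-\zeta|\nabla\ell|^2+\zeta\Big(\frac{ub}{u+1}-\frac{\tilde u\tilde b}{\tilde u+1}\Big)\cdot\nabla\ell\\&+(g(u)-g(\tilde u))\Big(1-\frac1z\Big)-g(\tilde u)\Big(\ln z-1+\frac1z\Big).\end{aligned}$$
By Young's inequality, the first line is at most $C|b-\tilde b|^2+Ce(u-\tilde u)$. The second line is at most $Ce(u-\tilde u)$ by (5.4). Here we use the local Lipschitz continuity of $g$ where $u\le1+\max\tilde u$, and the bounds $g(u)\le C(1+u)$ and $0<1-\frac1z<1$ elsewhere.

In cases (II) and (III), $b-\tilde b=\chi\nabla\ln y$. In case (I),
$$b-\tilde b=(v+1)\nabla\ln y+(y-1)\nabla\tilde v.\tag{5.8}$$
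This proves the required bound on $G$.

It remains to consider the complement of $G$ in case (I), where $1+u\le C\mathcal E$. The terms in $J$ which contain $\nabla u$ are
$$\zeta\phi_{uu}|\nabla u|^2+\zeta(2\phi_{uv}-u\phi_{uu})\nabla u\cdot\nabla v+\phi_u\nabla u\cdot(2\nabla\tilde u-\tilde u\nabla\tilde v).$$
All derivatives of $\phi$ vanish outside $[0,L+1]^2$. Hence (5.6), Young's inequality and (5.8) give
$$J\le C(1+u)+C\,\mathbf 1_{\{v\le L+1\}}|\nabla v|^2\le C\big(\mathcal E+|\nabla\ln y|^2\big).\qquad∎$$

*Proof of Theorem 1.3.* Lemmas 5.2 and 5.3 imply that $\int_\Omega\mathcal E(\cdot,t)\le C\int_0^t\int_\Omega\mathcal E$ for a.e. $t\in(0,T)$. Since $\mathcal E\in L^1(\Omega\times(0,T))$, Gronwall's lemma shows that $\mathcal E=0$ a.e. ∎
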